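# A weight-counting proof of the David–Hertling theorem on (TE)-structures over $I_2(m)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** David and Hertling classified the (TE)-structures over the two-dimensional F-manifolds $I_2(m)$, and deduced their existence and uniqueness conjecture in dimension two. We give a short, self-contained proof. The grading operator has a lowest eigenvector, which is given by a geometric series. This vector and its derivative form a basis, and a count of weights forces the normal form in that basis. The same argument covers the holomorphic and the formal case. We also show that one clause of the conjecture, that all these structures have the same Stokes matrices, is true for odd $m$ and must be corrected for even $m$.

## 1. Introduction

For $m\ge3$, the F-manifold $I_2(m)$ is the germ $M=(\mathbb C^2,0)$ with coordinates $t_1,t_2$, unit $\partial_1$, multiplication $\partial_2\circ\partial_2=t_2^{m-2}\partial_1$ and Euler field
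$$E=t_1\partial_1+\tfrac2m t_2\partial_2 .$$
The main theorem of David and Hertling [DH, Theorem 7.4] asserts their Conjecture 7.2 for $I_2(m)$. Its precise content is a normal form for formal and holomorphic (TE)-structures, the computation of their exponents, and the determination of their flat pairings [DH, Theorems 8.5, 8.6, Corollary 8.7]. It also includes the existence of (T)- and (TP)-structures, in general with functional parameters. The corresponding two-parameter families of flat structures for even $m$ were found earlier in [KMS] and [AL].

**Previous proofs.** I know of two.

* The proof in [DH] starts from the formal classification of all (T)-structures over $I_2(m)$, proved in the separate paper [DH2]. It then solves the remaining flatness equations, which reduce to a third-order differential equation. Convergence needs three more ingredients: Birkhoff factorization with parameters, a rigidity theorem for the resulting bundles on $\mathbb P^1\times M$, and convergence of formal isomorphisms at a regular singularity [DH, Theorems 5.1, 5.6, Corollary 5.7].
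* Hertling [H] gave an independent approach within a much broader classification of rank two (TE)-structures. It constrains the leading exponents at the origin, shows that the monodromy is semisimple, passes to Birkhoff normal forms, and classifies those [H, Theorems 6.2, 6.3, 8.1].

**What is new.** We construct the normal basis directly, as $(v,\,z\nabla_{\partial_2}v)$ for an eigenvector $v$ of the grading operator $\nabla_{z\partial_z+E}$. The whole classification, including convergence and uniqueness, is §3. It needs no classification of (T)-structures, no extension to $\mathbb P^1$, no Birkhoff factorization or normal form, and no theory of regular singularities. The remaining assertions take a few lines each (§§4–6).

Conjecture 7.2 also says that all the (TE)-structures have the same Stokes structure. This clause is not treated in [DH, §8]. In §7 we prove it for odd $m$. For even $m$ we disprove it as stated and prove a corrected version.

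The tools are classical. The grading operator is standard in quantum cohomology (see, for example, [CI]), and the geometric series is a linear case of Poincaré's majorant argument. Step 1 in §3 is an elementary counterpart of the constraint on leading exponents in [H].

## 2. Definitions and statement

Let $R$ be either $\mathbb C\{z,t_1,t_2\}$ (the *holomorphic case*) or the ring of formal series $\sum_{k\ge0} f_k(t)z^k$ whose coefficients converge on a common neighbourhood of $t=0$ (the *formal case*). Both rings are local. The maximal ideal $\mathfrak m$ consists of the series without constant term. Put
$$\delta=1-\tfrac2m\in(0,1),\qquad \xi=z\partial_z+t_1\partial_1+\tfrac2m t_2\partial_2 .$$

We write the definitions of [DH, Definitions 4.1, 4.6, 6.5] in terms of operators. Isomorphisms always cover the identity of $M$.

A **(T)-structure** is a free $R$-module $H$ of finite rank with commuting $\mathbb C$-linear operators $D_i=z\nabla_{\partial_i}$, $i=1,2$, satisfying $D_i(gx)=z(\partial_ig)x+gD_ix$. It lies **over $I_2(m)$** if its Higgs field is primitive and induces the given multiplication. This means that $H/zH$ has a basis of the form $\zeta,D_2\zeta$, and that
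$$D_1\equiv1,\qquad D_2^2\equiv t_2^{m-2}\pmod z. \tag{1}$$

In a **(TE)-structure** the connection extends flatly in the $z$-direction, and $z^2\nabla_{\partial_z}$ preserves $H$. It induces the Euler field $E$ if $z^2\nabla_{\partial_z}+t_1D_1+\frac2mt_2D_2\equiv0 \pmod z$. Dividing by $z$, this says exactly that
$$\theta:=\nabla_\xi\quad\text{preserves }H .$$
We have $\theta(gx)=(\xi g)x+g\theta x$. The fields $z\partial_1,z\partial_2,\xi$ form a frame for $z\neq0$, with $[\xi,z\partial_1]=0$ and $[\xi,z\partial_2]=\delta z\partial_2$. So flatness is equivalent to
$$[D_1,D_2]=0,\qquad[\theta,D_1]=0,\qquad[\theta,D_2]=\delta D_2. \tag{2}$$

A **pairing of weight $w\in\mathbb Z$** is $P=z^wG$, where $G:H\times H\to R$ is nondegenerate, is $R$-linear in its first argument, and satisfies $G(y,x)(z,t)=G(x,y)(-z,t)$. Its flatness equations are
$$z\partial_iG(x,y)=G(D_ix,y)-G(x,D_iy), \tag{3}$$
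$$(\xi+w)\,G(x,y)=G(\theta x,y)+G(x,\theta y). \tag{4}$$
A **(TP)-structure** is a (T)-structure with a pairing satisfying (3). A **(TEP)-structure** is a (TE)-structure with a pairing satisfying (3) and (4). By the Leibniz rules, it suffices to check (2)–(4) on a basis.

**The models.** For $q=t_2^{m-2}+zf(z,t_2)$, let $H(q)$ be the (T)-structure over $I_2(m)$ with basis $v_1,v_2$ and
$$D_1v_1=v_1,\quad D_1v_2=v_2,\qquad D_2v_1=v_2,\quad D_2v_2=qv_1. \tag{5}$$
The two operators commute because $\partial_1q=0$. Let $\alpha,\lambda\in\mathbb C$, *always with $\lambda=0$ if $m$ is odd*. Define $H_{\alpha,\lambda}$ by (5) and
$$q=t_2^{m-2}+\lambda z\,t_2^{(m-4)/2},\qquad \theta v_1=(\alpha-\tfrac\delta2)v_1,\quad \theta v_2=(\alpha+\tfrac\delta2)v_2. \tag{6}$$
The matrix of $z^2\nabla_{\partial_z}=z\theta-t_1D_1-\frac2mt_2D_2$ is then
$$B=-t_1I-\frac2mt_2\begin{pmatrix}0&q\\1&0\end{pmatrix}+z\begin{pmatrix}\alpha-\frac\delta2&0\\0&\alpha+\frac\delta2\end{pmatrix}. \tag{7}$$
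This is exactly the normal form (8.22)–(8.25) of [DH].

**Theorem.** *Let $m\ge3$.*

**(A)** *Each $H_{\alpha,\lambda}$ is a (TE)-structure over $I_2(m)$. Every holomorphic (respectively formal) (TE)-structure over $I_2(m)$ is holomorphically (respectively formally) isomorphic to exactly one $H_{\alpha,\lambda}$. The isomorphism is unique up to a constant factor. Every formal isomorphism between holomorphic (TE)-structures over $I_2(m)$ converges.*

**(B)** *The regular singular exponents of $H_{\alpha,\lambda}$ are $\alpha\mp\lambda/m$. The analytic spectrum of $I_2(m)$ has one component for odd $m$ and two for even $m$. Each assignment of an exponent to each component is realized by exactly one (TE)-structure, up to isomorphism.*

**(C)** *$H_{\alpha,\lambda}$ extends to a (TEP)-structure of weight $w$ if and only if $\alpha=w/2$ and $\lambda=0$, that is, if and only if all its exponents equal $w/2$. The possible pairings are then given by*
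$$\big(G(v_i,v_j)\big)=c\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad c\in\mathbb C^*. \tag{8}$$

**(D)** *Let $f$ range over the polynomials in $t_2$ of degree at most $m-4$ with coefficients holomorphic in $z$ (so $f=0$ if $m=3$). The (T)-structures $H(t_2^{m-2}+zf)$ are pairwise non-isomorphic, even formally. Those with $f$ odd in $z$ extend to (TP)-structures of every weight. Thus both kinds of structure exist, in families with $m-3$ functional parameters.*

**(E)** *At a fixed point with $t_2\ne0$, the Stokes matrices of $H_{\alpha,\lambda}$ depend only on $\lambda$, that is, on the difference of the exponents. For odd $m$ they are therefore the same for all (TE)-structures. For even $m$ they are not.*

Part (D) is Conjecture 7.2(a) of [DH] for $I_2(m)$. Parts (B), (C) and (E) are Conjecture 7.2(b), with the Stokes clause corrected.

Our conventions lose no generality, for two reasons.

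* The other Euler fields of $I_2(m)$ are $E+c_1\partial_1$. They reduce to $E$ by adding the scalar form $c_1z^{-2}dz$ to $\nabla$. This changes neither exponents nor Stokes matrices. It preserves flat pairings because the form is odd under $z\mapsto-z$.
* We use germs at $z=0$, but the models $H_{\alpha,\lambda}$ are defined for all $z\in\mathbb C$. An isomorphism of (TE)-structures near $z=0$ extends uniquely to all $z$ by parallel transport. In (D) one may take the coefficients of $f$ to be entire.

## 3. The normal form: proof of (A)

The polynomial $q$ in (6) satisfies $\partial_1q=0$ and $\xi q=2\delta q$. Hence (2) holds on $v_1,v_2$, and $H_{\alpha,\lambda}$ is a (TE)-structure over $I_2(m)$.

Now let $H$ be any holomorphic or formal (TE)-structure over $I_2(m)$.

### Step 1. The fibre at the origin

The operators $\theta$ and $D_2$ preserve $\mathfrak mH$. They induce linear maps $\theta_0$ and $N$ on the two-dimensional space $V=H/\mathfrak mH$. Primitivity, (1) and (2) give
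$$N\neq0,\qquad N^2=0,\qquad\theta_0N=N(\theta_0+\delta).$$
So $\ker N=\operatorname{im}N$ is a $\theta_0$-invariant line. If $a$ is the eigenvalue of $\theta_0$ on $V/\ker N$, its eigenvalue on $\ker N$ is $a+\delta\ne a$. Choose an eigenvector $e_1$ for $a$ and put $e_2=Ne_1$. Then $e_1,e_2$ is a basis of $V$, in which $\theta_0=\operatorname{diag}(a,a+\delta)$.

### Step 2. Lifting the lowest eigenvector

**Claim.** *There is a unique lift $v_1\in H$ of $e_1$ with $\theta v_1=av_1$.*

Use any lifts of $e_1,e_2$ to identify $H$ with $R^2$. Then
$$\theta-a=L+S,\qquad L=\xi+\operatorname{diag}(0,\delta),$$
where $S$ is a matrix with entries in $\mathfrak m$. We have $Le_1=0$, and $L$ multiplies each nonconstant monomial vector $z^it_1^jt_2^k\,e_l$ by a real number $\ge2/m$. So $L$ is invertible on series without constant term, and we must solve $v_1=e_1-L^{-1}Sv_1$. Since $L^{-1}S$ raises the order of vanishing at the origin, there is exactly one solution in formal power series:
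$$v_1=\sum_{n\ge0}(-L^{-1}S)^ne_1. \tag{9}$$

It remains to see that $v_1\in R^2$. Use the submultiplicative norm
$$\Big\|\sum c_{ijk}z^it_1^jt_2^k\Big\|=\sum|c_{ijk}|\,\rho^ir^{j+k},$$
summed over the entries for vectors and matrices. The operator $L^{-1}$ has norm at most $m/2$, so (9) converges as soon as $\|S\|<2/m$. In the holomorphic case this holds for small $\rho,r>0$, because $S(0)=0$.

In the formal case, fix $r$ so small that every $z$-coefficient of $S$ has finite norm and $\|S|_{z=0}\|<2/m$. Modulo $z^k$, the series (9) depends only on the truncation of $S$ modulo $z^k$. This truncation has norm $<2/m$ for sufficiently small $\rho$, depending on $k$. Hence all $z$-coefficients of $v_1$ converge on the same polydisc of radius $r$. This proves the claim.

### Step 3. Counting weights

Put $v_2=D_2v_1$. Then $v_1,v_2$ lift $e_1,e_2$, so they form a basis of $H$. By (2), $\theta v_2=(a+\delta)v_2$.

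Give $z,t_1,t_2,v_1,v_2$ the weights $1,1,\frac2m,0,\delta$. The operator $\theta-a$ multiplies each monomial $z^it_1^jt_2^kv_l$ by its weight. So an element $x$ with $(\theta-a)x=px$ contains only monomials of weight $p$. By (1) and (2), the elements
$$D_1v_1-v_1\qquad\text{and}\qquad D_2v_2-t_2^{m-2}v_1$$
lie in $zH$ and have weights $0$ and $2\delta$, respectively.

All monomials in $zH$ have weight at least $1$. Hence $D_1v_1=v_1$, and therefore $D_1v_2=D_2D_1v_1=v_2$.

Next, $2\delta<1+\delta<2$, and a monomial in $zH$ of weight less than $1+\delta$ must be of the form $zt_2^kv_1$. Its weight $1+2k/m$ equals $2\delta=2-4/m$ exactly when $2k=m-4$. Hence
$$D_2v_2=\big(t_2^{m-2}+\lambda z\,t_2^{(m-4)/2}\big)v_1$$
for some $\lambda\in\mathbb C$, with $\lambda=0$ if $m$ is odd. We have obtained (5) and (6), with $\alpha=a+\delta/2$.

### Uniqueness

Take any basis of $H$ satisfying (5) and (6) for some parameters. Its first vector is a $\theta$-eigenvector whose image in $V$ lies outside $\ker N$. That image is therefore a multiple of $e_1$. By Step 2, the basis is a constant multiple of $(v_1,v_2)$. So $\alpha$ and $\lambda$ are unique, and the isomorphism is unique up to a constant.

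In particular, a formal normal basis of a holomorphic structure is a constant multiple of a holomorphic one. A formal isomorphism sends normal bases to normal bases, so it converges. ∎

## 4. Exponents: proof of (B)

The analytic spectrum is $\{y_1=1,\ y_2^2=t_2^{m-2}\}\subset T^*M$. It is irreducible for odd $m$. For even $m$ it has the two components $y_2=\pm t_2^{(m-2)/2}$.

Fix $t$ with $t_2\neq0$ and put $\tau=t_2^{(m-2)/2}$, choosing either root if $m$ is odd. Write (7) as $B=B_0+zB_1$. The matrix $B_0$ has distinct eigenvalues $-u_\pm$, where $u_\pm=t_1\pm\frac2mt_2\tau$. They belong to the sheets $y_2=\pm\tau$. Its spectral projectors $\pi_\pm$ and the matrix $B_1$ are
$$\pi_\pm=\frac12\begin{pmatrix}1&\pm\tau\\\pm\tau^{-1}&1\end{pmatrix},\qquad B_1=\begin{pmatrix}\alpha-\frac\delta2&-\frac{2\lambda}m\tau\\0&\alpha+\frac\delta2\end{pmatrix}.$$

By definition, the regular singular exponents are the numbers $\alpha_\pm$ for which a change of basis over $\mathbb C[[z]]$ turns $B$ into $\operatorname{diag}(-u_\pm+\alpha_\pm z)$. A change of basis $B\mapsto T^{-1}BT+z^2T^{-1}\partial_zT$ conjugates the pair $(B_0,B_1)$ and adds to $B_1$ a commutator with $B_0$. It thus preserves $\operatorname{tr}(\pi_\pm B_1)$, and so
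$$\alpha_\pm=\operatorname{tr}(\pi_\pm B_1)=\alpha\mp\lambda/m .$$

For odd $m$ the single exponent is $\alpha$. For even $m$ the map $(\alpha,\lambda)\mapsto(\alpha_+,\alpha_-)$ is a bijection of $\mathbb C^2$. Now (B) follows from (A). ∎

## 5. Pairings: proof of (C)

Consider first the pairing (8) on any $H(q)$. All the equations (3) on basis vectors hold identically, except the one with $i=2$ and $x=y=v_2$. That one reads $0=c\,(q(z,t_2)-q(-z,t_2))$. Therefore
$$\text{the pairing (8) makes }H(q)\text{ a (TP)-structure}\iff q\text{ is even in }z. \tag{10}$$
On $H_{\alpha,\lambda}$ this condition says $\lambda=0$, and (4) for the pairing (8) says $2\alpha=w$.

It remains to show that every flat pairing on $H_{\alpha,\lambda}$ has the form (8). Put $G_{ij}=G(v_i,v_j)$. From (3) and (4),
$$z\partial_2G_{11}=G_{21}-G_{12},\qquad z\partial_2G_{21}=qG_{11}-G_{22},$$
$$\xi G_{21}=(2\alpha-w)G_{21},\qquad\xi G_{11}=(2\alpha-w-\delta)G_{11}.$$
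The second equation gives $G_{22}(0)=0$, so $G_{21}(0)\ne0$ by nondegeneracy. The third then forces $2\alpha=w$ and shows that $G_{21}$ is a constant $c\neq0$. By the fourth, $G_{11}$ has negative weight, so it vanishes. The first two equations now give $G_{12}=c$ and $G_{22}=0$. ∎

## 6. Functional parameters: proof of (D)

The assertion about (TP)-structures follows from (10).

Write $t=t_2$, and use a prime for $\partial_2$. Let $q=t^{m-2}+zf$, and suppose that $H(q+zg)$ is formally isomorphic to $H(q)$, where $\deg_tg\le m-4$. We must show that $g=0$.

Let $x=av_1+bv_2\in H(q)$ be the image of the first basis vector. Since $D_1x=x$, the series $a,b$ do not depend on $t_1$. Since $x,D_2x$ is a basis, $a(0)\neq0$. The equation $D_2^2x=(q+zg)x$ reads
$$za''+2qb'+q'b=ga,\qquad 2a'+zb''=gb. \tag{11}$$

Suppose $g\neq0$. Let $z^k$ be the largest power of $z$ dividing all three of $a',b,g$, and use subscripts for coefficients of powers of $z$. The first equation of (11) gives
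$$t^{m-3}\big(2tb_k'+(m-2)b_k\big)=g_ka_0 .$$
As $a_0$ is a unit and $\deg g_k\le m-4$, we get $g_k=0$. Then $b_k=0$, because $2t\partial_t+m-2$ is injective on power series. The second equation of (11) now gives $a_k'=0$. So $z^{k+1}$ divides $a',b,g$, a contradiction. ∎

## 7. Stokes matrices: proof of (E)

Fix $t$ with $t_2\ne0$. We use the classical description of a rank two system with a double pole whose leading matrix has distinct eigenvalues [BJL]. Once sectors and a branch of $\log z$ are fixed, its canonical fundamental solutions on successive sectors are related by two unipotent Stokes matrices. These are defined up to simultaneous diagonal conjugation. With a suitable labelling, the monodromy is conjugate to the product of the formal monodromy and the Stokes matrices:
$$\begin{pmatrix}e^{-2\pi i\alpha_+}&0\\0&e^{-2\pi i\alpha_-}\end{pmatrix}\begin{pmatrix}1&s_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s_2&1\end{pmatrix}. \tag{12}$$

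Replacing $\alpha$ by $\alpha+\beta$ multiplies all formal and sectorial solutions by the scalar $z^{-\beta}$. This leaves the Stokes matrices unchanged, which proves the first two assertions of (E).

The connection of $H_{\alpha,\lambda}$ is flat on $\mathbb C^*\times\mathbb C^2$, so its monodromy can be computed at $t=0$. There $z\nabla_{\partial_z}$ has the constant matrix $\operatorname{diag}(\alpha-\frac\delta2,\alpha+\frac\delta2)$. The monodromy therefore has trace $2e^{-2\pi i\alpha}\cos\pi\delta$. Comparing with the trace of (12) and using (B), we find
$$s_1s_2=2e^{-2\pi i\lambda/m}\Big(\cos\pi\delta-\cos\frac{2\pi\lambda}m\Big).$$

Let $m$ be even. For $\lambda=0$ this product is nonzero, so neither Stokes matrix is the identity. For $\lambda=(m-2)/2$ it is zero, so at least one of them is the identity. This distinction does not depend on any normalization. Hence $H_{\alpha,0}$ and $H_{\alpha,(m-2)/2}$ have different Stokes structures. ∎

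## References

Statement and equation numbers in [DH] refer to the arXiv version of December 2019.

[AL] A. Arsie, P. Lorenzoni, *Complex reflection groups, logarithmic connections and bi-flat F-manifolds*, Lett. Math. Phys. 107 (2017), 1919–1961.

[BJL] W. Balser, W. B. Jurkat, D. A. Lutz, *Birkhoff invariants and Stokes' multipliers for meromorphic linear differential equations*, J. Math. Anal. Appl. 71 (1979), 48–94.

[CI] T. Coates, H. Iritani, *Gromov–Witten invariants of local $\mathbb P^2$ and modular forms*, arXiv:1804.03292.

[DH] L. David, C. Hertling, *Meromorphic connections over F-manifolds*, in: Integrability, Quantization, and Geometry I, Proc. Sympos. Pure Math. 103.1, Amer. Math. Soc., 2021; arXiv:1912.03331.

[DH2] L. David, C. Hertling, *(T)-structures over two-dimensional F-manifolds: formal classification*, Ann. Mat. Pura Appl. 199 (2020); arXiv:1811.03406.

[H] C. Hertling, *Rank 2 bundles with meromorphic connections with poles of Poincaré rank 1*, SIGMA 17 (2021), 082; arXiv:2009.14314.

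[KMS] M. Kato, T. Mano, J. Sekiguchi, *Flat structure on the space of isomonodromic deformations*, SIGMA 16 (2020), 110.
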